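\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hK}{\widehat K}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{Minimax estimation of log-concave densities\\ on the integer lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
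\maketitle

\begin{abstract}
We show that the $L_1$ minimax rate for log-concave probability mass functions on $\Z^d$ is $n^{-2/(d+4)}$, with no logarithmic factor and no assumption on the support. The constant is at most polynomial in $d$ for every $n$, and of order exactly $d$ for large $n$. Constant accuracy takes $d^{\Theta(d)}$ samples. The main tool is a recursive partition which places all but an $\eps$ fraction of the lattice points of any convex set in an inscribed polytope with $(d^{O(1)}/\eps)^{(d-1)/2}$ vertices.
\end{abstract}

\noindent\emph{Keywords:} density estimation, minimax theory, discrete log-concavity, Vapnik--Chervonenkis dimension, geometry of numbers.

\tableofcontents

\section{Introduction}

A \emph{shape constraint} is a qualitative assumption, such as monotonicity or convexity, under which an unknown density can be estimated from independent samples without a parametric model. Its statistical cost is measured by the \emph{minimax rate}, the worst-case error of the best estimate. In several dimensions, the most studied constraint is \emph{log-concavity}. A function on $\Z^d$ is called log-concave if it is the restriction of $e^{-\phi}$ for some convex $\phi\colon\R^d\to(-\infty,\infty]$. This is Murota's notion of convex extensibility \cite{murota}. Examples include multinomial distributions, discrete Gaussians, and the uniform distribution on the integer points of any convex body.

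Log-concave densities on $\R^d$ have a long literature. Kim and Samworth \cite{ks} studied their minimax rate in Hellinger distance. For total variation, Diakonikolas, Kane and Stewart \cite{dks-multi} conjectured the rate $n^{-2/(d+4)}$. Kur, Dagan and Rakhlin \cite{kdr} proved this up to a power of $\log n$ and an unspecified function of $d$, and showed that $2^{\Omega(d)}$ samples are needed. On $\Z$, maximum likelihood was analyzed by Balabdaoui, Jankowski, Rufibach and Pavlides \cite{bjrp}, and the rate is $n^{-2/5}$ \cite{dks-uni}. Devroye and Reddad \cite{dr} found the rates for non-increasing densities and for non-increasing convex densities on $\{1,\dots,k\}$, by combining an idealized recursive partition with the minimum distance estimate. They closed by pointing to discrete log-concave densities, and to the gap in the multivariate log-concave rate.

We know of no minimax rate on $\Z^d$ for $d\ge2$. The problem does not reduce to the continuous one. Discrete log-concavity is not preserved by marginals or convolutions, the support may be thin in some lattice directions and wide in others, and most of the mass may sit on its boundary. See Tian \cite{tian} for maximum likelihood in this class, and \cite{bp,fgr} for probabilistic work. The closest result is that of Pafis \cite{pafis}: the convex hull of $n$ samples misses expected mass $O_d(n^{-2/(d+1)})$ and has $O_d(n^{(d-1)/(d+1)})$ vertices on average. His proof rests on a bound for the number of vertices of a lattice polytope, a subject which goes back to Andrews \cite{andrews}, and it does not track the dependence on $d$.

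In this work, we find the minimax rate on $\Z^d$ and on every grid $\{1,\dots,k\}^d$. We determine its dependence on the dimension up to a polynomial factor for all $n$, and on $\Z^d$ up to a universal constant for large $n$. The lower bound comes from dense lattice packings, and shows that about $d^{d/2}$ samples are necessary. The upper bound follows the plan of \cite{dr}, with a new partition. A convex set which is thin in a lattice direction is sliced into hyperplanes. Otherwise, we recurse only on those caps whose normals point nearly along a short vector of the dual lattice, and we show that the remaining caps hold few lattice points.

\section{Preliminaries and summary}

A \emph{density} is a probability mass function on $\Z^d$, and $\TV(f,g)=\frac12\sum_x|f(x)-g(x)|$. The minimax risk of a class $\sF$ is
\[
\sR_n(\sF)=\inf_{\hat f_n}\sup_{f\in\sF}\mathbf E\{\TV(\hat f_n,f)\},
\]
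where $\hat f_n$ is computed from $n$ independent samples from $f$. Let $\sL_{d,k}$ be the class of log-concave densities supported in $\{1,\dots,k\}^d$, and let $\sL_d=\sL_{d,\infty}$ be the class of all log-concave densities on $\Z^d$. The letters $C$ and $c$ denote positive universal constants, which may change from one occurrence to the next.

\begin{thm}\label{main}
There is a universal constant $C$ such that, for all $d,n\ge1$ and $2\le k\le\infty$,
\[
\frac1C\min\left\{1,\sqrt{\frac{(k/C)^d}{n}},\frac{d}{n^{2/(d+4)}}\right\}
\le\sR_n(\sL_{d,k})\le
\min\left\{1,\sqrt{\frac{k^d}{n}},\frac{(2d)^C}{n^{2/(d+4)}}\right\}.
\]
If $n\ge(2d)^{Cd^2}$, then $(2d)^C$ may be replaced by $Cd$, and so
\[
\frac1C\le\frac{\sR_n(\sL_d)}{d\,n^{-2/(d+4)}}\le C .
\]
\end{thm}

Thus, for $\eps\le c$, the number of samples needed to reach error $\eps$ on $\sL_d$ lies between $(cd/\eps)^{(d+4)/2}$ and $((2d)^C/\eps)^{(d+4)/2}$. The upper bound rests on the following geometric result.

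\begin{thm}\label{geom}
Let $D\ge2$ and $0<\eps<1$. Every bounded convex set $K\subset\R^D$ contains a set $V$ of at most $((2D)^C/\eps)^{(D-1)/2}$ points such that
\[
|\Z^D\cap K\setminus\conv V|\le\eps\,|\Z^D\cap K| .
\]
\end{thm}

This is a lattice analogue of the theorem of Bronshtein and Ivanov \cite{bi}. With an unspecified function of $D$ in place of $(2D)^C$, it follows from \cite{pafis}. What is new is the polynomial dependence.

We pass from approximation to estimation with the minimum distance estimate. The \emph{Yatracos class} of a class $\sG$ of densities consists of the sets $\{g>g'\}$ with $g,g'\in\sG$.

\begin{thm}[Yatracos \cite{yat}; Devroye, Lugosi \cite{dl}]\label{mde}
If the Yatracos class of $\sG$ has VC dimension at most $v$, where $v\ge1$, then there is an estimate $\hat f_n$ such that, for every density $f$,
\[
\mathbf E\{\TV(\hat f_n,f)\}\le3\inf_{g\in\sG}\TV(g,f)+C\sqrt{v/n}.
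\]
\end{thm}

Write $\B$ for the Euclidean unit ball, $\omega_m$ for its volume in $\R^m$, $h_K$ for the support function of $K$, and $\Lambda^*$ for the dual of a lattice $\Lambda$. For $0<\beta<1$, a \emph{$\beta$-copy} of a convex body $K$ is a set $(1-\beta)a+\beta K$ with $a\in K$. Any translate of $\beta K$ inside $K$ is of this form. A subset of a ball of radius $R$ in $\R^m$ can be split into at most $(1+4R/\delta)^m$ sets of diameter at most $\delta$. We also use five known results.

\begin{thm}\label{tools}
Let $K\subset\R^m$ be a convex body.
\begin{enumerate}
\item[(i)] (John \cite{john}) After an affine map, $\B\subset K\subset m\B$.
\item[(ii)] (Banaszczyk \cite{ban}) If $\Lambda$ is a lattice and $E$ a centered ellipsoid with $\Lambda+E\ne\R^m$, then $h_E(y)\le m/2$ for some nonzero $y\in\Lambda^*$.
\item[(iii)] (Nasz\'odi, Nazarov, Ryabogin \cite{nnr}) For $0<\sigma<1/2$, there is a polytope between $K$ and a $(1-\sigma)$-copy of $K$ with at most $2(C/\sigma)^{(m-1)/2}$ vertices. By polarity about the Santal\'o point, the same holds with facets in place of vertices.
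\item[(iv)] (Milman \cite{milman}) If $K=-K$, then after a linear map, both $K$ and its polar $K^\circ$ are covered by $C^m$ unit balls.
\item[(v)] (Warren \cite{warren}; see \cite{gj}) Any $L\ge p$ polynomials of degree at most $\Delta$ in $p$ real variables have at most $(8e\Delta L/p)^p$ sign patterns.
\end{enumerate}
\end{thm}

\section{Lattice points in convex sets}

In this section we prove Theorem~\ref{geom}. Let $t_m(\eps)$ be the least $t$ with the following property: for every translate $\Gamma$ of a lattice $\Lambda\subset\R^m$ and every bounded convex set $K$, the convex hull of some $t$ or fewer points of $K$ misses at most $\eps|\Gamma\cap K|$ points of $\Gamma\cap K$. Clearly $t_1(\eps)\le2$, and $t_m(\eps)=0$ for $\eps\ge1$. If $K$ lies in a hyperplane, then $t_{m-1}(\eps)$ points suffice.

\subsection{Regular and irregular caps}

Let $m\ge2$, and let $K$ be a convex body with $\B\subset K\subset m\B$. Put $N=|\Gamma\cap K|$, and let $\lambda$ be the length of a shortest nonzero vector of $\Lambda^*$. For a unit vector $u$ and $0<\tau\le1$, define the \emph{cap}
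\[
K(u,\tau)=\{x\in K\colon\ip ux\ge h_K(u)-\tau\}.
\]
Let $E(u,\tau)$ be the centered ellipsoid with semi-axis $\tau$ along $u$ and $\sqrt\tau$ in the orthogonal directions. We call $u$ \emph{$\tau$-regular} if $\Lambda+E(u,\tau)=\R^m$. This property persists as $\tau$ increases. If $u$ is not $\tau$-regular, then Theorem~\ref{tools}(ii) gives a nonzero $y\in\Lambda^*$ with $\ip yu\ge0$ and $h_{E(u,\tau)}(y)\le m/2$. In particular,
\begin{equation}\label{dual}
\lambda\le|y|\le\frac m{2\tau},\qquad|y-\ip yu u|\le\frac m{2\sqrt\tau}.
\end{equation}

We record two facts about caps. First, if $x\in K(u,\tau)$ and $x'\in K(u',\tau)$, then
\begin{equation}\label{mono}
\ip u{x-x'}\ge-\tau,\qquad\ip{u'}{x'-x}\ge-\tau .
\end{equation}
Second, let $K'=K+s\B$ with $s>0$, and let $\tau\le r\le1/m$. If $x\in K(u,\tau)$ and $|w-x-su|\le r$, then $w\in(1+r)K'$ and $\ip uw\ge(1-2r)h_{K'}(u)$, because $K'\supset\B$. All such $w$, over all $u$ and $x$, therefore lie in one shell of volume at most
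\begin{equation}\label{shell}
\big((1+r)^m-(1-2r)^m\big)\vol K'\le3emr\vol K'.
\end{equation}
As in \cite{bi,dudley}, we will label a point $x$ and its normal $u$ by a single point $x+su$.

\begin{prop}\label{regular}
If $\lambda\ge m^2$ and $\tau\le m^{-4}$, then the union of the caps $K(u,\tau)$ over all $\tau$-regular $u$ contains at most $Cm^5\tau N$ points of $\Gamma$.
\end{prop}

\begin{proof}
Let $S$ be the set of these points. For $x\in S$, choose a $\tau$-regular $u_x$ with $x\in K(u_x,\tau)$. Put $r=m\sqrt\tau\le1/m$ and
\[
S_w=\{x\in S\colon|x+u_x/m-w|\le r\}.
\]
Then $|S|\,\omega_mr^m=\int|S_w|\,dw$. By \eqref{shell} with $s=1/m$, the integrand vanishes outside a set of volume $3e^2mr\vol K$.

Fix $w$ with $S_w\neq\emptyset$. For $x,x'\in S_w$, the vector $(x-x')+(u_x-u_{x'})/m$ has length at most $2r$. By \eqref{mono} and the inequality $4\ip ab\le|a+b|^2$,
\[
|x-x'|^2\le4r^2+4\tau/m,\qquad\ip{x-x'}{u_x-u_{x'}}\le mr^2=m^3\tau .
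\]
Fix $x_0\in S_w$ and write $u_0=u_{x_0}$. By \eqref{mono} again, $-\tau\le\ip{u_0}{x_0-x}\le(m^3+1)\tau$ for all $x\in S_w$. Since $u_0$ is $\tau$-regular, $E(u_0,\tau)$ contains a fundamental domain $F$ of $\Lambda$. The set $S_w+F$ has volume $|S_w|\det\Lambda$, diameter at most $2r(1+2/m)$, and width at most $(m^3+4)\tau$ along $u_0$. The isodiametric inequality, applied to its projection along $u_0$, gives
\[
|S_w|\det\Lambda\le e^2\omega_{m-1}r^{m-1}(m^3+4)\tau .
\]
As $\omega_{m-1}\le m\omega_m$, we obtain $|S|\det\Lambda\le Cm^5\tau\vol K$.

Finally, by Theorem~\ref{tools}(ii), the covering radius of $\Lambda$ is at most $m/(2\lambda)\le1/(2m)$. So the Voronoi cells of the points of $\Gamma\cap K$ cover $(1-\frac1{2m})K$, and $N\det\Lambda\ge\frac12\vol K$.
\end{proof}

Irregular caps may hold many lattice points. However, they are flat, and there are few of them.

\begin{prop}\label{irregular}
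Let $\tau\le m^{-4}$ and $\lambda\sqrt\tau\ge8m$. Let $U$ be a set of unit vectors which are not $\tau$-regular, and let $S=\Gamma\cap\bigcup_{u\in U}K(u,\tau)$. Then $S$ can be covered by disjoint convex subsets of $\bigcup_{u\in U}K(u,3\tau)$ in each of the following ways:
\begin{enumerate}
\item[(a)] by at most $(Cm^8/\tau)^{(m-1)/2}$ sets, each contained in a hyperplane;
\item[(b)] by at most $\tau^{-1}\big(Cm^4/(\lambda\tau^{3/2})\big)^{m/2}$ sets.
\end{enumerate}
\end{prop}

\begin{proof}
For $x\in S$, choose $u_x\in U$ with $x\in K(u_x,\tau)$, a dual vector $y_x$ for $u_x$ as in \eqref{dual}, and put $z_x=x+u_x$.

(a) Take a maximal $\sqrt\tau$-separated family among the points $z_x$. Denote its members by $z_i=x_i+u_i$, with dual vectors $y_i$. By \eqref{shell} with $s=1$ and $r=\sqrt\tau/2$, the family has at most
\[
3em(m+1)^m(2/\sqrt\tau)^{m-1}\le(Cm^3/\sqrt\tau)^{m-1}
\]
members. Define the convex sets
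\[
L_i=\{x\in K\colon|x-z_i|^2\le1+3\tau\}=\{x\in K\colon|x-x_i|^2+2\ip{u_i}{x_i-x}\le3\tau\}.
\]
If $x\in S$ and $|z_x-z_i|^2\le\tau$, then expanding the square and using \eqref{mono} shows that $x\in L_i$. So the $L_i$ cover $S$.

On $L_i$ we have $-\tau\le\ip{u_i}{x_i-x}\le3\tau/2$ and $|x-x_i|^2\le5\tau$. Hence $L_i\subset K(u_i,3\tau)$ and $L_i\subset x_i+3E(u_i,\tau)$. It follows that $|\ip{y_i}{x-x_i}|\le3m/2$ on $L_i$. This inner product is an integer on $\Gamma$, so $\Gamma\cap L_i$ lies in at most $4m$ parallel hyperplanes.

Assign each point of $\bigcup L_i$ to the nearest $z_i$, breaking ties by index. This gives disjoint convex sets $L_i'\subset L_i$ with the same union. Intersect each $L_i'$ with its hyperplanes.

(b) Let $b=m/\sqrt\tau\le\lambda/8$ and $\ell_x=\lceil\ip{y_x}{u_x}\rceil$. By \eqref{dual},
\[
|\ell_xu_x-y_x|\le b,\qquad7\lambda/8\le\ell_x\le m/\tau .
\]
Consider the points of $S$ with a given value $\ell_x=\ell$. Since $z_x\in2m\B$, we can split them into at most $(17m\ell/\lambda)^m$ classes, in each of which $|z_x-z_{x'}|\le\lambda/(2\ell)$. Within a class, \eqref{mono} and $\ell^2\tau\le b^2$ give
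\[
|x-x'|^2+|u_x-u_{x'}|^2\le\frac{\lambda^2}{4\ell^2}+4\tau\le\Big(\frac{0.6\,\lambda}{\ell}\Big)^2 .
\]
Thus $|y_x-y_{x'}|\le0.6\lambda+2b<\lambda$, which forces $y_x=y_{x'}$. This improves the bound on the normals to $|u_x-u_{x'}|\le2b/\ell$.

With $\kappa=\sqrt{2b/\lambda}$, the points $\kappa x+u_x/\kappa$ of one class now form a set of diameter at most $3\sqrt{b\lambda}/\ell$. Split it into at most $(1+6\sqrt{b\lambda/\tau}/\ell)^m$ subsets of diameter at most $2\sqrt\tau$. In each resulting subclass, $\ip{x-x'}{u_x-u_{x'}}\le\tau$. By \eqref{mono}, the subclass lies in the single cap $K(u_{x'},3\tau)$, for any of its members $x'$.

Since $\ell/\lambda\le b/(\lambda\sqrt\tau)\le\sqrt{b/(\lambda\tau)}$, the number of caps used for this $\ell$ is at most
\[
\left(\frac{17m\ell}\lambda+102m\sqrt{\frac b{\lambda\tau}}\right)^m\le\left(\frac{Cm^3}{\lambda\tau^{3/2}}\right)^{m/2}.
\]
There are at most $m/\tau$ values of $\ell$. Order the caps, and remove from each one all the earlier ones. What remains of a cap is an intersection of $K$ with half-spaces, so it is convex.
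\end{proof}

\subsection{An idealized recursive partition}

\begin{proof}[Proof of Theorem~\ref{geom}]
Let $P=C_0D^8$, where $C_0$ is a large universal constant, and let $B=P^{14}$. Fix $2\le m\le D$ and $0<\eps<1$, and put $\eta=\eps/(2P)$. Replace $K$ by $\conv(\Gamma\cap K)$. If this set has interior points, put it in the position of Theorem~\ref{tools}(i).

\emph{The flat case.} Suppose that $K$ has no interior, or that $\lambda\le P^6/\sqrt\eta$. Then $\Gamma\cap K$ lies in at most $2mP^6/\sqrt\eta+1\le\sqrt{B/\eps}$ parallel hyperplanes. Treating each of them separately, as in Lenstra's algorithm \cite{lenstra}, we use at most
\begin{equation}\label{flat}
\sqrt{B/\eps}\;t_{m-1}(\eps)
\end{equation}
points.

\emph{The wide case.} Suppose that $\lambda>P^6/\sqrt\eta$. Theorem~\ref{tools}(iii) with $\sigma=\eta/(2m)$ gives a polytope in $K$ with at most $(P/\eta)^{(m-1)/2}$ vertices, such that every point of $K$ outside it lies in some cap $K(u,\eta)$. We take all of its vertices. By Proposition~\ref{regular}, the caps with $\eta$-regular $u$ hold at most $P\eta N=\eps N/2$ points of $\Gamma$, and we give these up.

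Let $\tau_j=2^j\eta$ and $J=\{j\ge0\colon\tau_j\le m/(2\lambda)\}$. By \eqref{dual}, every other unit vector belongs, for some $j\in J$, to the set $U_j$ of vectors which are $2\tau_j$-regular but not $\tau_j$-regular. For $j\in J$ we have $\tau_j\le\sqrt\eta/P^5$ and $\lambda\sqrt{\tau_j}\ge P^62^{j/2}$, so Proposition~\ref{irregular} applies to $U_j$ and $\tau_j$. Its pieces are disjoint, and lie in caps $K(u,3\tau_j)$ with $3\tau_j$-regular $u$. By Proposition~\ref{regular}, they hold at most $3P\tau_jN$ points of $\Gamma$ in total.

We recurse on each of these pieces with accuracy
\[
\delta_j=(\gamma/2)^j/P,\qquad\text{where }\gamma=2^{-1/(4D)}.
\]
The number of points missed in the recursion is at most $\sum_j3\eta\gamma^jN\le24D\eta N\le\eps N/2$. For later use, note that for $j\in J$,
\[
\tau_j\delta_j=\frac{\eps\gamma^j}{2P^2},\qquad\delta_j\ge\frac{(\eta/\tau_j)^2}P\ge P^9\eta\ge2\eps .
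\]
Altogether, we use at most
\begin{equation}\label{wide}
(2P^2/\eps)^{(m-1)/2}+\sum_{j\in J}\min\{a_j,b_j\}
\end{equation}
points, where the two parts of Proposition~\ref{irregular} give
\[
a_j=(P/\tau_j)^{(m-1)/2}\,t_{m-1}(\delta_j),\qquad
b_j=\tau_j^{-m/2-1}P^{-5m/2}2^{-jm/4}\,t_m(\delta_j).
\]

We solve this recursion twice. The first pass controls the constant but has too large an exponent. We claim that
\begin{equation}\label{weak}
t_m(\eps)\le(B/\eps)^{m/2+1},\qquad1\le m\le D,\ \eps>0 .
\end{equation}
This holds if $m=1$ or $\eps\ge1$. We use induction on $m$ and, for fixed $m$, on $\lceil\log_2(1/\eps)\rceil$, which is legitimate since $\delta_j\ge2\eps$. The flat case \eqref{flat} is immediate. In the wide case, $m/2+1\le m\le D$ gives
\[
b_j\le(B/\eps)^{m/2+1}(2P^2\gamma^{-j})^{m}P^{-5m/2}2^{-jm/4}\le(B/\eps)^{m/2+1}(4/P)^{m/2}2^{-j/4}.
\]
So each of the two terms of \eqref{wide} is at most half of $(B/\eps)^{m/2+1}$, which proves \eqref{weak}.

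The second pass corrects the exponent. With $M=P^{12D}$, we claim that
\begin{equation}\label{strong}
t_m(\eps)\le M(B/\eps)^{(m-1)/2},\qquad1\le m\le D,\ \eps>0 .
\end{equation}
We use induction on $m$. The case $m=1$ and the flat case are again immediate. By \eqref{weak} and the induction hypothesis,
\[
t_{m-1}(\delta)\le(B/\delta)^{(m-2)/2}\min\{(B/\delta)^{3/2},M\}\le(B/\delta)^{(m-1)/2-1/4}M^{5/6}.
\]
Since $(\delta_j/B)^{1/4}\le2^{-j/4}$ and $\gamma^{-j(m-1)/2}\le2^{j/8}$, it follows that
\[
a_j\le(B/\eps)^{(m-1)/2}(2P^3)^{D/2}M^{5/6}2^{-j/8}.
\]
Now $\sum_j2^{-j/8}\le13$ and $26(2P^3)^{D/2}\le M^{1/6}$. So each term of \eqref{wide} is at most half of $M(B/\eps)^{(m-1)/2}$, which proves \eqref{strong}. Taking $m=D\ge2$ gives $t_D(\eps)\le(P^{62}/\eps)^{(D-1)/2}$.
\end{proof}

\begin{rem}
Let $K\subset\R^D$ be a lattice polytope with $v$ vertices and $N$ lattice points. A vertex of $K$ which lies in $\conv V$ must belong to $V$. So Theorem~\ref{geom} with $\eps=v/(2N)$ gives
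\[
v\le(2D)^CN^{(D-1)/(D+1)}.
\]
This is a form of Andrews' theorem with a polynomial constant. For the related bound in terms of the number of non-vertex lattice points, Averkov et al.\ \cite{averkov} obtain the constant $(3D)^{5D}$. The exponent is attained by the integer hull of a large ball \cite{bl}, so the exponent in Theorem~\ref{geom} is also optimal.
\end{rem}

\section{Log-concave densities}

We now prove the upper bound in Theorem~\ref{main}. The lower bound is in Appendix~\ref{app}. Throughout this section, $D=d+1$.

Any $f\in\sL_d$ is a limit in total variation of its normalized restrictions to boxes, so it is enough to approximate log-concave functions of finite support. We do not require them to sum to one, and we write $Z=\sum_{x\in\Z^d}f(x)$. We extend such an $f$ to $\R^d$ as $e^{-\phi}$, where $\phi$ is the convex envelope of the values of $-\log f$. Then $\phi$ is continuous on the convex hull of the support, and infinite outside it. If we restrict $f$ to the lattice points of a convex set, the new extension is at most the old one.

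Define
\[
\hK(f)=\{s(x,1)\colon x\in\R^d,\ 0\le s\le f(x)^{1/D}\}\subset\R^D .
\]
Apart from the origin, this is the image of the epigraph of the convex function $e^{\phi/D}$ under the projective map $(x,w)\mapsto(x,1)/w$, which preserves convex hulls. So $\hK(f)$ is compact and convex. For a compact set $V\subset\R^D$, define
\[
g_V(x)=\max\{s\ge0\colon s(x,1)\in\conv(V\cup\{0\})\}^D .
\]
The function $g_V$ increases with $V$. If $V\subset\hK(f)$, then $g_V\le f$ and $\int g_V=D\vol\conv(V\cup\{0\})$. Dilating $V$ multiplies $g_V$ by a constant. Hence, if $V\subset\hK(f)$ and $\sum(f-g_V)\le\eps Z$ with $\eps<1$, then some dilate of $V$ defines a density within total variation $\eps$ of $f/Z$.

\subsection{Approximation by polytopes}

The values of $\phi$ can be widely spread, but the midpoint argument of Doignon \cite{doignon} shows that they form at most $2^d$ clusters. For each class $a\in\Z^d/2\Z^d$ which meets the support, let $\phi_a$ be the minimum of $\phi$ on $a$. Then, for every real $t$,
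\begin{equation}\label{parity}
|\{x\in a\colon\phi(x)\le t\}|\le Ze^{(\phi_a+t)/2}.
\end{equation}
Indeed, the midpoints between these $x$ and a fixed minimizer in $a$ are distinct lattice points, at each of which $f\ge e^{-(\phi_a+t)/2}$.

\begin{prop}\label{coarse}
Suppose that the support of $f$ lies in an affine subspace of dimension $m\le d$, and let $\eps>0$. Then there is a set $V\subset\hK(f)$ with $|V|\le(2d)^{Cd}\eps^{-m/2}$ and $\sum(f-g_V)\le\eps Z$.
\end{prop}

\begin{proof}
We may assume that $Z=1$, that $\eps<1$, and that the affine hull $H$ of the support has dimension exactly $m\ge1$. Let $\nu$ be the product of the counting measure on $\Z^d\cap H$ and the measure $Dw^{-D-1}\,dw$ on $(0,\infty)$. The fiber of the epigraph of $e^{\phi/D}$ over a lattice point $x$ has measure $f(x)$. For $j\in\Z$, let $K_j$ be the part of the epigraph where $e^{j/D}\le w\le e^{(j+1)/D}$. Then $\sum_j\nu(K_j)=1$.

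We ignore the $j$ with $\nu(K_j)=0$. For the others, let $i(j)$ be the least non-negative value of $j-\lfloor\phi_a\rfloor$ over all classes $a$. Each value of $i(j)$ occurs for at most $2^d$ indices $j$. By \eqref{parity},
\[
\nu(K_j)\le e^{-j}\,|\{x\in\Z^d\colon\phi(x)<j+1\}|\le2^de^{1-i(j)/2}.
\]
Hence $\sum_j\nu(K_j)e^{i(j)/4}\le13\cdot4^d$, and Jensen's inequality gives
\[
\sum_j\nu(K_j)e^{i(j)/(4d)}\le52 .
\]

Put $\eps_j=c\eps e^{i(j)/(4d)}$. If $\eps_j\ge1$, let $V_j$ be empty. Otherwise, apply Theorem~\ref{geom} to $K_j\subset H\times\R$ with the lattice $(\Z^d\cap H)\times\xi\Z$, where $\xi$ is very small. Only finitely many fibers meet $K_j$, and on each of them the number of lattice points in an interval is within one of its length divided by $\xi$. The weight $w^{-D-1}$ varies by a factor of at most $e^{3/2}$ on $K_j$. So we obtain $V_j\subset K_j$ with
\[
|V_j|\le((2D)^C/\eps_j)^{m/2},\qquad\nu(K_j\setminus\conv V_j)\le C\eps_j\nu(K_j).
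\]

Let $V$ be the image of $\bigcup_jV_j$ under the projective map. If $(x,w)\in\conv V_j$, then $g_V(x)\ge w^{-D}$. Therefore
\[
\sum(f-g_V)\le\sum_j\nu(K_j\setminus\conv V_j)\le\eps
\]
for small enough $c$. Finally, $|V|\le2^d((2D)^C/(c\eps))^{m/2}\sum_{i\ge0}e^{-i/(8d)}\le(2d)^{Cd}\eps^{-m/2}$.
\end{proof}

The next lemma uses the counting method which Kupavskii \cite{kup} applied to polytopes.

\begin{lem}\label{vc}
Let $\sN$ be a finite nonempty family of subsets of $\R^D$, each of size at most $N_0$. Let $\sG(\sN,N_1)$ be the class of all densities $g_V$ with $V=AV_0\cup V_1$, where $V_0\in\sN$, the map $A$ is affine, and $|V_1|\le N_1$. Its Yatracos class has VC dimension at most
\[
C\log|\sN|+CD^3(N_1+1)\log(N_0+N_1+2).
\]
\end{lem}

\begin{proof}
Fix two members of $\sN$. The points of the corresponding sets $V$ and $V'$ are linear functions of $p=2D(D+1+N_1)$ real parameters, if we pad $V_1$ and $V_1'$ with zeros. For fixed $x$,
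\[
g_V(x)^{-1/D}=\min\Big\{\sum_{v\in V}\mu_v\colon\mu\ge0,\ \sum_{v\in V}\mu_vv=(x,1)\Big\},
\]
with $\min\emptyset=\infty$. A finite minimum is attained on a linearly independent subset of $V$, and there the $\mu_v$ are given by Cramer's rule. So whether $g_V(x)>g_{V'}(x)$ is determined by the signs of at most $Q=(N_0+N_1+2)^{CD}$ polynomials of degree at most $2D$ in the parameters. These polynomials test independence, feasibility, and the order of two candidate values. If $\ell\ge p$ points are shattered, then Theorem~\ref{tools}(v) gives $2^\ell\le|\sN|^2(16eD\ell Q/p)^p$. Thus $\ell\le C\log|\sN|+Cp\log Q$.
\end{proof}

\subsection{The optimal constant}

Proposition~\ref{coarse} and Lemma~\ref{vc} already give the rate up to a polynomial in $d$ and a power of $\log n$. To do better, we take most of the vertices from a finite dictionary, and use free vertices only for a part of smaller order. The dictionary comes from a version of Bronshtein's entropy bound \cite{bron} with a universal constant. Its proof combines Milman's position with the coding of Kolmogorov and Tikhomirov \cite{kt}.

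\begin{lem}\label{net}
For $0<\theta<1/2$, there is a family $\sN_\theta$ of subsets of $\R^D$ with the following properties. Both $\log|\sN_\theta|$ and the size of each member are at most $(C/\theta)^{d/2}$. For every convex body $K\subset\R^D$, there are $V_0\in\sN_\theta$ and an affine map $A$ such that $\conv(AV_0)$ lies between $K$ and a $(1-\theta)$-copy of $K$.
\end{lem}

\begin{proof}
By averaging, we can translate $K$ so that $L=K\cap(-K)$ has volume at least $2^{-D}\vol K$. A packing argument then covers $K$ by $6^D$ translates of $L$, and $K^\circ\subset L^\circ$. Apply Theorem~\ref{tools}(iv) to $L$. After a linear map, $K+K^\circ$ is covered by $C^D$ balls of radius $1/4$. As it is connected and contains the origin, it lies in $C^D\B$. So the set
\[
\Sigma_K=\{z\in K+K^\circ\colon|z|\ge2\}
\]
is covered by $C^D$ unit balls whose centers $z_i$ satisfy $|z_i|\ge3/2$ and belong to a fixed $\frac12$-net of $C^D\B$. This net has at most $e^{CD^2}$ points. Each point of the $i$-th ball is $\mu z'$, where $1/3\le\mu\le5/3$ and $z'$ lies in the $d$-dimensional disc
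\[
\Delta_i=\{z_i+v\colon v\perp z_i,\ |v|\le3\}.
\]

Let $\|\cdot\|_K$ be the gauge of $K$, and consider the Moreau envelope
\[
\Phi_K(z)=\min_x\left\{\tfrac12\|x\|_K^2+\tfrac12|z-x|^2\right\}.
\]
It is convex and positively homogeneous of degree two, and its gradient is $1$-Lipschitz and vanishes at the origin. Let $\delta=\sqrt\theta/6$. In each disc $\Delta_i$, fix a $\delta$-net of at most $(7/\delta)^d$ points, independently of $K$. At each net point, record $\Phi_K$ rounded down to $\delta^2\Z$, and its $d$ partial derivatives along the disc rounded down to $(\delta/\sqrt d)\Z$. The centers and these records form the \emph{signature} of $K$.

Net points at distance at most $2\delta$ form a connected graph. Given the record at one of them, there are at most $(CD)^D$ possible records at a neighbor. At the first point of each disc there are at most $(C^D/\delta)^{2D}$ possibilities. So the logarithm of the number of signatures is at most
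\[
C^D\left(D^2+D\log(1/\delta)+D\log(CD)(7/\delta)^d\right)\le(C/\theta)^{d/2}.
\]

Suppose that $K$ and $K'$ have the same signature. By Taylor's formula, $|\Phi_K-\Phi_{K'}|\le3\delta^2$ on the discs. By homogeneity, the difference is at most $9\delta^2$ on $\Sigma_K\cup\Sigma_{K'}$. Given $x\in\partial K$, choose $y\in K^\circ$ with $\ip xy=1$, and let $z=x+y$. Then $|z|^2\ge4\ip xy=4$, so $z\in\Sigma_K$. Also, $y$ is a subgradient of $\frac12\|\cdot\|_K^2$ at $x$, so $x$ attains the minimum defining $\Phi_K(z)$. Therefore
\[
\tfrac12\|x\|_{K'}^2\ge\Phi_{K'}(z)-\tfrac12|z-x|^2\ge\tfrac12-9\delta^2 .
\]
With $\alpha=\sqrt{1-\theta/2}$, this says that $\alpha K'\subset K$. By symmetry, $\alpha K\subset K'$.

For each signature, choose one body $K'$ and apply Theorem~\ref{tools}(iii) to it with $\sigma=\theta/2$. Put the vertex set $V_0$ of the resulting polytope in $\sN_\theta$. Then $\conv(\alpha V_0)$ lies in $K$ and contains a translate of $(1-\theta/2)^2K$, hence a $(1-\theta)$-copy of $K$.
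\end{proof}

\begin{prop}\label{fine}
There is a universal constant $C_1$ such that the following holds for $0<\eps\le(2d)^{-C_1d}$. For every $f$ as above, there is a set $V=AV_0\cup V_1\subset\hK(f)$, with $A$ affine, $V_0\in\sN_{\eps/D}$ and $|V_1|\le\eps^{-d/2+1/128}$, such that $\sum(f-g_V)\le C\eps Z$.
\end{prop}

\begin{proof}
Let $M=\eps^{-1/32}$, so that the required bound is $|V_1|\le M^{-1/4}\eps^{-d/2}$. By the choice of $C_1$, the number $M$ exceeds any fixed power of $(2d)^d$ that we need. If the support lies in a hyperplane, apply Proposition~\ref{coarse} with $m=d-1$ and take $A=0$. Assume otherwise, and scale $f$ so that $\min\phi=0$. Put
\[
T=\max_a\phi_a+6\log M,\qquad K=\{\phi\le T\}.
\]
Summing \eqref{parity} over the levels $T+1,T+2,\dots$ shows that the mass outside $K$ is at most $5\cdot2^dM^{-3}Z\le Z/M$.

An affine change of the variable $x$ acts linearly on $\hK(f)$. So we may assume that $\B\subset K\subset d\B$, with $\Z^d$ replaced by a translate $\Gamma$ of a lattice $\Lambda$. Let $\lambda$ be the length of a shortest nonzero vector of $\Lambda^*$.

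\emph{The flat case: $\lambda\le M^{15}$.} Then $\Gamma$ is covered by at most $3dM^{15}$ parallel hyperplanes and two half-spaces disjoint from $K$. Apply Proposition~\ref{coarse} on each hyperplane with accuracy $\eps$, and on each half-space with accuracy $M\eps$. The total error is at most $2\eps Z$. Since $\sqrt\eps=M^{-16}$, the number of points used is at most
\[
(2d)^{Cd}\big(3dM^{15}\eps^{-(d-1)/2}+2(M\eps)^{-d/2}\big)\le M^{-1/4}\eps^{-d/2}.
\]
We again take $A=0$.

\emph{The wide case: $\lambda>M^{15}$.} The covering radius of $\Lambda$ is $\rho\le d/(2M^{15})$. By convexity, $\{\phi\le T/2\}$ contains a ball of radius $1/2\ge2\rho$, so it meets every parity class. Hence $\max_a\phi_a\le T/2$, and $T\le12\log M$. In particular, $I=\int_Kf\ge M^{-12}\vol K$.

For convex $L\subset K$, the numbers $|\Gamma\cap L|\det\Lambda$ and $\vol L$ differ by at most the volume of the $\rho$-neighborhood of $\partial L$. By monotonicity of surface area, this volume is at most $2\rho d(d+1)^{d-1}\omega_d\le M^{-2}I$. Integrating over levels, we get
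\begin{equation}\label{riemann}
\Big|\det\Lambda\sum_{\Gamma\cap K}\psi-\int_K\psi\Big|\le M^{-2}I
\end{equation}
for every $\psi\colon K\to[0,1]$ with convex superlevel sets. Taking $\psi=f$ gives $I\le2Z\det\Lambda$.

Let $\theta=\eps/D$, and apply Lemma~\ref{net} to the convex body $\hK_0=\hK(f\mathbf 1_K)$. We get $A$, $V_0$ and a point $a\in\hK_0$ such that
\[
\hK_\theta\subset\conv(AV_0)\subset\hK_0,\qquad\text{where }\hK_h=ha+(1-h)\hK_0 .
\]
Write $f_h=g_{\hK_h}$, so that $g_{AV_0}\ge f_\theta$. Each $f_h$ has convex superlevel sets, and
\[
f_h\le f_0=f\mathbf 1_K,\qquad\int f_h\ge(1-h)^DI\ge(1-Dh)I .
\]

The number $\theta$ is too small for \eqref{riemann} to be useful directly, so we compare with larger values of $h$. Let $h_2=1/M$ and $h_1=h_2/(2D)\ge\theta$, and let $K'$ be the convex body $\{f_{h_2}>0\}$. Fix $x\in K'$. Since $\hK_h$ depends affinely on $h$, the function
\[
r_h=f_h(x)^{1/D}=\max\{s\colon s(x,1)\in\hK_h\}
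\]
is concave and non-increasing on $[0,h_2]$. This gives $r_{h_1}\ge(1-\frac1{2D})r_0$ and $r_0-r_\theta\le(\theta/h_1)(r_0-r_{h_1})$. Consequently,
\[
f(x)-f_\theta(x)\le Dr_0^{D-1}(r_0-r_\theta)\le\frac{2\theta}{h_1}Dr_{h_1}^{D-1}(r_0-r_{h_1})\le\frac{2\theta}{h_1}\big(f(x)-f_{h_1}(x)\big).
\]
By \eqref{riemann}, $\det\Lambda\sum_{\Gamma\cap K}(f-f_{h_1})\le Dh_1I+2M^{-2}I\le3Dh_1I$. Therefore
\[
\sum_{\Gamma\cap K'}(f-f_\theta)\le12D\theta Z=12\eps Z .
\]

It remains to treat the points outside $K'$. By Theorem~\ref{tools}(iii), there is a polytope $\Omega\subset K'$ with at most $2(CM)^{(d-1)/2}$ facets which contains a $(1-1/M)$-copy of $K'$. The homothety onto this copy increases $\phi$ by at most $T/M$, by convexity. Also $\int_{K'}f\ge\int f_{h_2}\ge(1-D/M)I$. So
\[
\int_\Omega f\ge(1-1/M)^de^{-T/M}(1-D/M)I\ge\big(1-(2D+T)/M\big)I .
\]
By \eqref{riemann} and the bound on the mass outside $K$, the total mass of $f$ on $\Gamma\setminus\Omega$ is at most $CZ(\log M)/M$.

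The complement of $\Omega$ is a disjoint union of convex sets, one for each facet. Apply Proposition~\ref{coarse} on each of them with accuracy $\eps M/\log M$, and let $V_1$ be the union of the resulting sets. The error outside $\Omega$ is at most $C\eps Z$, and
\[
|V_1|\le(2d)^{Cd}M^{(d-1)/2}\Big(\frac{\log M}{M\eps}\Big)^{d/2}\le M^{-1/4}\eps^{-d/2},
\]
because $(\log M)^{d/2}\le(4d)^{d/2}M^{1/8}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
The bound $1$ is trivial, and the empirical distribution has risk at most $\sqrt{k^d/n}$. For the remaining term, it suffices to consider $\sL_d$.

Let $\eps=C_2d\,n^{-2/(d+4)}$ with $C_2$ large, and suppose that $n\ge(2d)^{C_3d^2}$, with $C_3$ so large that Proposition~\ref{fine} applies. Every $f\in\sL_d$ is then within $C\eps$ of the class $\sG(\sN_{\eps/D},\lfloor\eps^{-d/2+1/128}\rfloor)$. By Lemmas~\ref{vc} and~\ref{net}, its Yatracos class has VC dimension at most
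\[
(Cd/\eps)^{d/2}+Cd^4\eps^{-d/2+1/128}\log(Cd/\eps)\le(C_2d/\eps)^{d/2}=n^{d/(d+4)}.
\]
Theorem~\ref{mde} gives $\sR_n(\sL_d)\le Cd\,n^{-2/(d+4)}$.

Suppose now that $n<(2d)^{C_3d^2}$. Let $\eps=(2d)^{C_4}n^{-2/(d+4)}$, and assume that $\eps<1$, as there is otherwise nothing to prove. By Proposition~\ref{coarse}, every $f\in\sL_d$ is within $2\eps$ of $\sG(\{\emptyset\},N_1)$, where $N_1\le(2d)^{Cd}\eps^{-d/2}$. In this range, $\log(1/\eps)\le\log n$ is polynomial in $d$. So Lemma~\ref{vc} bounds the VC dimension by $(2d)^{Cd}\eps^{-d/2}$, which is at most $n\eps^2$ when $C_4$ is large. Theorem~\ref{mde} gives $\sR_n(\sL_d)\le C\eps$.
\end{proof}

\begin{rem}
By Theorem~\ref{mde}, the estimate tolerates misspecification. For an arbitrary density $f$ on $\Z^d$, its expected error exceeds the bound just proved by at most $3\inf_{g\in\sL_d}\TV(f,g)$.
\end{rem}

\begin{rem}
In the continuous setting, Lemmas~\ref{vc} and~\ref{net} are enough. Restrict a log-concave Lebesgue density $f$ on $\R^d$ to a large superlevel set. Lemma~\ref{net} applied to $\hK(f)$ gives $g_{AV_0}\le f$ with $\int(f-g_{AV_0})\le D\theta$. Theorem~\ref{mde} and Lemma~\ref{vc} hold on $\R^d$ as well, and with $N_1=0$ they give risk at most $Cd\,n^{-2/(d+4)}$ for all $n$. This removes the logarithmic factor from the upper bound of \cite{kdr}.
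\end{rem}

\section{Discussion}

For $n<(2d)^{Cd^2}$, we have not matched the two sides of Theorem~\ref{main} to within a universal constant. They differ on $\sL_d$ by a polynomial in $d$, whose degree we did not optimize. We expect the lower bound to be the truth.

\begin{conj}
There is a universal constant $C$ such that $\sR_n(\sL_d)\le Cd\,n^{-2/(d+4)}$ for all $n$ and $d$.
\end{conj}

By our proof, this would follow from Theorem~\ref{geom} with $CD$ in place of $(2D)^C$. The difficulty lies with lattices which are too dense to be sliced at the optimal cost, but too sparse for Proposition~\ref{regular} to be sharp.

The rates found in \cite{dr} grow with $\log k$, so that those classes cannot be learned on an unbounded support. For log-concave densities in a fixed dimension, the size of the grid stops mattering once $k$ is of order $n^{1/(d+4)}$.

Our estimate is not computationally efficient. It would be interesting to know whether a partition computed from the data can attain the same rate in polynomial time, and how the maximum likelihood estimate behaves on $\Z^d$.

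\appendix
\section{Lower bounds}\label{app}

We use the following consequence of Assouad's method \cite{assouad,dl}.

\begin{lem}\label{assouad}
Let $p$ be a density of finite support with $\max p\le\beta\le1/2$, and let $0<\delta\le1/2$. If $\sF$ contains every density $f$ with $|f-p|\le\delta p$, then
\[
\sR_n(\sF)\ge\frac18\min\Big\{\delta,\frac1{4\sqrt{n\beta}}\Big\}.
\]
\end{lem}

\begin{proof}
Replace $\delta$ by the minimum above. List the atoms in decreasing order of mass, $p_1\ge p_2\ge\cdots$. Then $\sum_ip_{2i}\ge(1-p_1)/2\ge1/4$. For a sign vector $\theta$, obtain $f_\theta\in\sF$ from $p$ by moving mass $\theta_i\delta p_{2i}$ from atom $2i$ to atom $2i-1$, for each $i$.

If $\theta$ and $\theta'$ differ only in coordinate $i$, then
\[
\sum|f_\theta-f_{\theta'}|=4\delta p_{2i},\qquad\sum\big(\sqrt{f_\theta}-\sqrt{f_{\theta'}}\big)^2\le4\delta^2p_{2i}.
\]
So the laws of the two samples are within total variation $\sqrt{4n\delta^2\beta}\le1/2$. On average over $\theta$, any estimate therefore has expected $L_1$ error at least $\delta p_{2i}$ on the $i$-th pair of atoms. Sum over $i$ and divide by two.
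\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{main}}

Every positive function on $\{1,2\}^d$ is log-concave, since all of its points are vertices of their convex hull. Lemma~\ref{assouad} with the uniform density gives $\sR_n(\sL_{d,k})\ge c\min\{1,\sqrt{2^d/n}\}$. This settles the case $k<148$.

Let $148\le\ell\le k$ be an integer. We construct a discrete Gaussian whose quadratic form makes $\Z^d$ a good sphere packing. The form is found by the averaging argument behind the Minkowski--Hlawka theorem. A similar gain of a factor $d$ appears in Elkin's construction of progression-free sets \cite{elkin}.

The number of $v\in\Z^d$ with $|v|^2<d$ is at most $e^d(\sum_{j\in\Z}e^{-j^2})^d<5^d$. If $b$ is uniform on $\{1,\dots,5^d\}^d$, then each nonzero $v$ satisfies $\ip bv=0$ with probability at most $5^{-d}$. So we can fix $b$ for which
\[
q(v):=|v|^2+d\ip bv^2\ge d\qquad\text{for all nonzero }v\in\Z^d .
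\]

On $\{1,\dots,\ell\}^d$, the function $\ip bx$ takes values in $\{1,\dots,d5^d\ell\}$. Some block of $\ell$ consecutive values has a preimage $S$ of size at least $\ell^d/(d5^d)\ge(\ell/10)^d$. The set $S$ consists of all the lattice points of a polytope. Fix $x_0\in S$, let $\phi(x)=q(x-x_0)/\ell^2$, and let $p$ be the density on $S$ proportional to $e^{-\phi}$. Since $0\le\phi\le2d$ on $S$,
\[
\max p\le e^{2d}(10/\ell)^d\le(74/\ell)^d=:\beta\le1/2 .
\]

Let $\delta=\min\{1/2,d/(4\ell^2)\}$, and let $f$ be a density with $|f-p|\le\delta p$. On $S$, it is proportional to $e^{-\phi-h}$ for some $h$ with $|h|\le2\delta$. For distinct $x,x'\in S$,
\[
\phi(x)+h(x)+\ip{\nabla\phi(x)}{x'-x}=\phi(x')-\frac{q(x'-x)}{\ell^2}+h(x)\le\phi(x')+h(x').
\]
The left side is affine in $x'$. The maximum of these affine functions over $x\in S$, set to $+\infty$ outside the polytope, is thus a convex extension of $\phi+h$. Hence $f\in\sL_{d,k}$, and Lemma~\ref{assouad} gives
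\[
\sR_n(\sL_{d,k})\ge c\min\left\{1,\frac d{\ell^2},\sqrt{\frac{(\ell/74)^d}n}\right\}.
\]

Choose $\ell=\min\{k,\lceil148\,n^{1/(d+4)}\rceil\}$. Then $d/\ell^2\ge cd\,n^{-2/(d+4)}$. If $\ell=k$, the last term is $\sqrt{(k/74)^d/n}$. Otherwise, it is at least $2^{d/2}n^{-2/(d+4)}\ge\frac d2\,n^{-2/(d+4)}$. \qed

\end{document}
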